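# Logarithmic vorticity correlations in freely decaying two-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer obtained critical exponents for the vorticity of two-dimensional turbulence from an assumed energy spectrum. We prove that his critical state can be produced by the unforced Navier–Stokes equation. For every large Reynolds number we construct bounded, band-limited initial data that develop a quasi-stationary Kraichnan–Batchelor cascade. The enstrophy flux $\beta$ is constant, the spectrum is $C_*\beta^{2/3}q^{-3}$ with $C_*$ independent of $Re$, and the dissipation scale is $(\nu_0^3/\beta)^{1/6}$. The normalized vorticity correlation function follows the logarithmic law, and $\eta=0$, $\nu=1/2$, $\gamma=1$. The strain comes from much longer waves, which carry a small part of the enstrophy. The flows are specially prepared, and their spatial period is very large.

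PACS numbers: 47.27.Jv, 47.10.ad, 05.70.Jk

## I. INTRODUCTION

In the theory of Kraichnan [1] and Batchelor [2] (KB), enstrophy flows at a constant rate $\beta$ from a large scale $l$ to a viscous scale $a$. It predicts

$$E(q)=C_*\beta^{2/3}q^{-3},\qquad a=(\nu_0^3/\beta)^{1/6}=l\,Re^{-1/2},\qquad Re=\beta^{1/3}l^2/\nu_0, \tag{1.1}$$

where $\nu_0$ is the viscosity. Boyer [3] computed the vorticity correlations for model spectra $q^{-\mu}$ and compared them with those of a magnet near its critical point. For (1.1) he found a logarithmic decay, and the Gaussian exponents $\eta=0$, $\nu=1/2$, $\gamma=1$. His calculation leaves open whether any decaying flow reaches this state.

Most rigorous results are restrictions. At bounded vorticity the enstrophy dissipation vanishes with the viscosity [4,5], and in a fixed box, smooth data need a time at least of order $\ln Re$ to lose a finite fraction of their enstrophy [6]. Dritschel, Tran and Scott therefore proposed to replace Batchelor's prefactor [7].

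In the other direction, vortex thinning gives lower bounds on the dissipation that are powers of the viscosity [8]. Doubly exponential growth of the largest vorticity gradient has recently been reported [9], but it does not determine a spectrum. Flux laws have been proved for forced flows under hypotheses on the dissipation [10]. Versions of the $q^{-1}$ law have been proved for forced passive scalars [11,12]. We know of no earlier derivation of (1.1) for an unforced flow that starts without small scales.

Here we give one by construction. The picture of small waves strained by larger eddies is due to Batchelor and Kraichnan [13], and the waves are those of Kelvin and Orr [14]. Successive addition of such waves was introduced by Lifschitz and Fabijonas, and by Fabijonas and Holm [15]; related rigorous hierarchies appear in [16]. Our new step concerns the enstrophy budget. We show that $N$ waves of amplitude $N^{-1/2}$, added with independent signs to a shear, stretch most of the fluid by a factor $e^{cN}$ in a time of order $N^{3/2}$. This is exactly the scaling that (1.1) requires.

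Section II states and proves the result. Section III derives the exponents and shows that the spectrum is not universal. Section IV describes the limits of the construction.

## II. VORTICITY SPECTRA OF DECAYING FLOWS

We consider zero-mean solutions of

$$\partial_t\omega+\mathbf u\cdot\nabla\omega=\nu_0\Delta\omega,\qquad \mathbf u=\nabla^\perp\Delta^{-1}\omega,$$

in a periodic square, where $\nabla^\perp=(-\partial_2,\partial_1)$. Brackets denote space averages. For a set $I$ of wavenumbers, put

$$Z_t(I)=\sum_{|\mathbf q|\in I}|\hat\omega(\mathbf q,t)|^2 .$$

Thus $Z_t(dq)=2q^2E(q)\,dq$, with total mass $\langle\omega^2\rangle$. A random translation and rotation turn the solution into a homogeneous isotropic ensemble. Its correlation function and enstrophy flux are given by

$$R_\omega(r,t)=\frac{\int J_0(qr)\,Z_t(dq)}{\langle\omega^2\rangle},\qquad 
\Pi(q,t)=-\frac12\frac{d}{dt}Z_t([0,q])-\nu_0\int_0^qp^2Z_t(dp).$$

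**Theorem 1.** *For each $0<\varepsilon<1$ there are constants $C_*,c_*>0$ with the following property. Let $l,\nu_0,\beta$ be such that $Re$ in (1.1) is sufficiently large. Then there are a smooth periodic solution and a time $T\asymp\beta^{-1/3}\ln Re$, with implied constants depending only on $\varepsilon$, such that:*

*(i) The initial vorticity has no Fourier modes with $q>1/l$. Its mean square is $\Omega^2=(1\pm\varepsilon)4\beta T$, and $\max|\omega|\le2\Omega$. At least a fraction $1-\varepsilon$ of $\Omega^2$ lies at $q\ge l^{-1}(\ln Re)^{-3}$.*

*(ii) For $T\le t\le2T$, and every shell $[q_1,q_2]\subset[1/l,c_*/a]$ with $q_2\ge(1+\varepsilon)q_1$,*

$$Z_t([q_1,q_2])=(1\pm\varepsilon)\,2C_*\beta^{2/3}\ln(q_2/q_1). \tag{2.1}$$

*(iii) Average over any subinterval of $[T,2T]$ of length at least $\beta^{-1/3}$. Then the flux through each $q\in[1/l,c_*/a]$, the total dissipation $\nu_0\langle|\nabla\omega|^2\rangle$, and the dissipation in the band $c_*\le qa\le1/c_*$ all equal $(1\pm\varepsilon)\beta$.*

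*(iv) For $a\le r\le l$,*

$$\Big|R_\omega(r,2T)-\frac{\ln(l/r)}{\ln(l/a)}\Big|\le\varepsilon . \tag{2.2}$$

*At time $3T$, $\langle\omega^2\rangle\le\varepsilon\Omega^2$.*

The proof occupies the rest of this section.

### A. Adding one wave

A plane wave of unit vorticity, with crests parallel to a vector $X\ne0$, has the velocity gradient $M(X)$ defined by

$$M(X)Y=-\det(X,Y)\,X/|X|^2 .$$

Let $U$ be a smooth Euler flow on the unit torus, over a fixed time interval. Denote its vorticity by $\bar\omega$, its flow map by $\Phi$, and write $D=\partial_t+U\cdot\nabla$.

Take a smooth amplitude $w_0$ supported inside finitely many disjoint squares, and a phase $\phi_0$ that is linear and nonconstant on each square. Define

$$D\phi=0,\qquad X=\nabla^\perp\phi,\qquad Dw=-\tilde\nu|X|^2w .$$

Then $DX=(\nabla U)X$. Let $g$ be smooth, $2\pi$-periodic and of mean zero. We allow either $\tilde\nu=0$, or $\tilde\nu>0$ and $g=\cos$.

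**Lemma 1.** *As $\lambda\to0$, there are exact solutions with viscosity $\lambda^2\tilde\nu$ such that*

$$\omega=\bar\omega+w\,g(\phi/\lambda)+O(\lambda),\qquad 
\nabla\mathbf u=\nabla U+w\,g(\phi/\lambda)M(X)+O(\lambda) \tag{2.3}$$

*in $L^2$, uniformly in time. At $t=0$ the errors are uniform in space. If $\tilde\nu=0$, the flow map $\Phi^\lambda$ of $\mathbf u$ satisfies*

$$\nabla\mathbf u\circ\Phi^\lambda=\nabla U\circ\Phi+w_0\,g(\phi_0/\lambda)\,M(X\circ\Phi)+O(\lambda)\quad\text{in }L^2. \tag{2.4}$$

*Proof.* Let $G$ be periodic with $G''=g$. Put $f=w/|X|^2$ and

$$\mathbf u'=\nabla^\perp[\lambda^2fG(\phi/\lambda)]=\lambda fG'X+\lambda^2G\,\nabla^\perp f .$$

Insert $\mathbf u_a=U+\mathbf u'$ into the momentum equation. Since $\mathbf u'\cdot\nabla\phi=O(\lambda^2)$, the self-advection of $\mathbf u'$ is $O(\lambda^2)$. The terms of order $\lambda$ are

$$\lambda G'\,\big[D(fX)+f(\nabla U)X+\tilde\nu|X|^2fX\big].$$

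The scalar product of the bracket with $X$ is $Dw+\tilde\nu|X|^2w=0$. The bracket is therefore parallel to $\nabla\phi$, and the whole term is a gradient up to $O(\lambda^2)$. What remains is a residual $\rho$ with $|\rho|+\lambda|\nabla\rho|=O(\lambda^2)$.

Let $\mathbf u$ be the exact solution with the initial value of $\mathbf u_a$. Since $\nabla\mathbf u_a$ is bounded, the energy estimate gives $\|\mathbf u-\mathbf u_a\|_2=O(\lambda^2)$. The vorticity difference is advected by $\mathbf u$, diffused, and driven by

$$-(\mathbf u-\mathbf u_a)\cdot\nabla\omega_a-\operatorname{curl}\rho .$$

This source is $O(\lambda)$ in $L^2$, because $\nabla\omega_a=O(1/\lambda)$. This proves (2.3). The estimates also tolerate a change of the initial velocity by $O(\lambda^2)$ in $H^1$.

Now let $\tilde\nu=0$, and extend $M(X)$ smoothly outside the support of $w$. By (2.3),

$$\nabla\mathbf u=\nabla U+(\omega-\bar\omega)M+O(\lambda).$$

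Both flow maps preserve area, and Gronwall's inequality gives $\|\Phi^\lambda-\Phi\|_2=O(\lambda)$. Compose the last identity with $\Phi^\lambda$. Since each flow transports its own vorticity, (2.4) follows. ∎

### B. A hierarchy of waves

Fix a large constant $K$, which will depend only on $\varepsilon$. Set

$$N=\Big\lceil\frac{\ln Re}{\ln K}\Big\rceil,\qquad \delta=K^{-3/2}N^{-1/2},\qquad \tau=\frac{K}{\pi\delta},\qquad T=(N-2)\tau,\qquad t_j=(N-j)\tau. \tag{2.5}$$

From now on, constants in $O(\cdot)$ are absolute unless stated otherwise, and $o(1)$ refers to $N\to\infty$ at fixed $K$.

We first prescribe the velocity gradient that a particle should see. Let $\sigma_0,\dots,\sigma_{N-1}$ be independent fair signs. Let $\zeta$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[0,5/4]$ and to $0$ beyond $3/2$. Define

$$s_0=\sigma_0,\qquad s_j=\sigma_j\,\delta\,\zeta(S_{j-1}),\qquad S_j=s_0+\dots+s_j .$$

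Put $Y_0=(1,0)$, and define recursively, for all real $t$,

$$A_j(t)=\sum_{i=0}^js_iM(Y_i(t)),\qquad Y_{j+1}'=A_jY_{j+1},\qquad Y_{j+1}(t_{j+1})=(0,1). \tag{2.6}$$

Each wave is strained by those before it. Wave $j$ lies almost along the basic shear before its time $t_j$, and turns over at $t_j$.

Call the signs *good* if $|S_j-\sigma_0|\le1/K$ for all $j<N$. In that case $s_j=\pm\delta$ for $j\ge1$. By Kolmogorov's maximal inequality, the probability $P$ of good signs satisfies

$$1-P\le N\delta^2K^2=1/K .$$

A particle label $\xi$ consists of the signs and two further independent variables. The release time $t_r$ is uniform on $[0,2T]$. The wavenumber $k_0$ is log-uniform on $[N^{-3},N^{-2}]$.

**Lemma 2.** *There are smooth Euler flows $U_n$ on the unit torus, with $\max|\bar\omega_n|<2$, and measurable labels $\xi_n(\mathbf x)$, with two properties as $n\to\infty$. The law of $\xi_n$ under Lebesgue measure converges to that of $\xi$. Moreover, with $A_{N-1}$ and $t_r$ evaluated at $\xi_n(\mathbf x)$,*

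$$\int_0^{3T}\big|\nabla U_n(\Phi_n(t,\mathbf x),t)-A_{N-1}(t-t_r)\big|\,dt\to0\quad\text{in measure}. \tag{2.7}$$

*Proof.* Begin with the fluid at rest, and take $t_r$ and $k_0$ to be functions of the two coordinates. Suppose that the statement holds with $A_{j-1}$ and the signs $\sigma_0,\dots,\sigma_{j-1}$. Apply Lemma 1 to $U_n$, with $\tilde\nu=0$ and the following choices.

* The initial $X$ is constant on small squares and approximates the measurable field $Y_j(-t_r)$ in measure.
* The amplitude is $\delta\zeta(\bar\omega_n(\cdot,0))$, cut off near the edges of the squares. For $j=0$ we replace $\delta$ by $1$.
* The profile $g$ is odd, satisfies $|g|\le1$, and equals $\pm1$ outside a small part of its period.

Let all these approximation errors tend to zero with $n$. By the induction hypothesis and Gronwall's inequality, $X\circ\Phi_n-Y_j(t-t_r)\to0$ in measure, uniformly in $t$. Taking the curl in (2.7) also gives $\bar\omega_n(\cdot,0)-S_{j-1}\to0$ in measure.

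Define $\sigma_j$ as the sign of $g(\phi_0/\lambda)$. At fixed $n$ it tends weakly to zero on the squares as $\lambda\to0$. It is therefore asymptotically fair and independent of the earlier labels. Choose $\lambda=\lambda_n$ small enough. Then (2.4) gives the statement for $A_j$.

Finally, the amplitude vanishes where $|\bar\omega_n|\ge3/2$. Hence the strict bound on the vorticity is preserved for small $\lambda_n$. ∎

### C. Stretching

**Lemma 3.** *For good signs and large $N$:*

*(a) $1/2\le|Y_N(t)|\le N^{7/4}$ for $-2T\le t\le0$.*

*(b) There are numbers $\Lambda_1=\tau$ and $\Lambda_{m+1}=(K+O(1))\Lambda_m$ such that, for $1\le m\le N-2$ and $0\le v\le1$,*

$$|Y_N((m-1+v)\tau)|=\Lambda_m\,\big(v+O(1/K)\big). \tag{2.8}$$

*The left side is also at least $\Lambda_m/N$.*

*Proof.* By reflection we may take $\sigma_0=1$. Write $Y_j=(x_j,y_j)$, with continuous polar angle $\theta_j$, where $\theta_0=0$ and $\theta_j(t_j)=\pi/2$. Equation (2.6) gives

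$$\theta_j'=\sum_{i<j}s_i\sin^2(\theta_j-\theta_i),\qquad 
(\ln|Y_j|)'=-\frac12\sum_{i<j}s_i\sin2(\theta_j-\theta_i). \tag{2.9}$$

Since $M(Y_j)Y_j=0$, both $Y_j$ and $Y_{j+1}$ solve $Y'=A_jY$. Hence

$$D_j=\det(Y_j,Y_{j+1})=x_j(t_{j+1})$$

is constant.

*Step 1: times before $t_j$.* We claim that, for $t\le t_j$,

$$0=\theta_0<\theta_1<\dots<\theta_j\le\pi/2,\qquad \cot\theta_j=(1+O(1/K))(t_j-t). \tag{2.10}$$

Assume this for $j-1$. Then $D_{j-1}>0$, so $\theta_j>\theta_{j-1}$ at all times. For any function $h$ with $h(0)=0$, summation by parts gives

$$\sum_{i<j}s_ih(\theta_j-\theta_i)=\sum_{i<j}S_i\,[h(\theta_j-\theta_i)-h(\theta_j-\theta_{i+1})].$$

Because the angles are ordered, this differs from $h(\theta_j)$ by at most $1/K$ times the variation of $h$ on $[0,\theta_j]$. Thus $\theta_j'=(1+O(1/K))\sin^2\theta_j$ whenever $\theta_j\le\pi/2$. Integrating backward from $t_j$ proves (2.10).

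The second equation of (2.9) now gives

$$\frac{d\ln|Y_j|}{d\theta_j}=-\cot\theta_j+O\Big(\frac1{K\theta_j}\Big),\qquad 
|Y_j|=\frac{(2\theta_j/\pi)^{O(1/K)}}{\sin\theta_j}.$$

Together with (2.10), and $T\asymp N^{3/2}$ at fixed $K$, this proves (a).

*Step 2: the turnover of $Y_j$.* Put $d=\tau/K^2$. For $t\le t_{j-1}-d$ and $1\le i<j$, (2.10) gives

$$\theta_i\le\frac{2K^2}{(j-i)\tau}. \tag{2.11}$$

Since $\delta\ln N\to0$, it follows that

$$A_{j-1}=\begin{pmatrix}o(1/\tau)&-S_{j-1}+o(1)\\ o(1/\tau^2)&o(1/\tau)\end{pmatrix}.$$

In the variables $(x/\tau,y)$ and the time $t/\tau$, this is an $o(1)$ perturbation of a constant shear. Therefore

$$x_j=(1+O(1/K))(t_j-t),\quad y_j=1+o(1)\qquad\text{for }t_j-2\tau\le t\le t_{j-1}-d. \tag{2.12}$$

In particular $D_j=\tau(1+O(1/K))$ for $j\ge1$.

*Step 3: an exact recursion.* For $2\le j<N$, write

$$Y_{j+1}=\alpha_jY_j-\kappa_jY_{j-1}. \tag{2.13}$$

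The two vectors on the right solve $Y'=A_{j-1}Y$. Variation of constants gives

$$\kappa_j=D_j/D_{j-1}=1+O(1/K),\qquad \alpha_j'=-s_jD_j/|Y_j|^2 . \tag{2.14}$$

The second component of (2.13) at $t_{j+1}$ gives $\alpha_j(t_{j+1})=2+O(1/K)$. By (2.12), the integral of $|Y_j|^{-2}$ from $t_{j+1}$ to any $t\in[t_j+d,t_{j-1}-d]$ is $\pi+O(1/K)$.

We claim that the later contributions to this integral are small:

$$\int_{t_n-d}^{t_2}\frac{dt}{|Y_j|^2}\le6\,(K/2)^{-2(j-n)}\qquad(2\le n<j\le N). \tag{2.15}$$

Recall that $\pi\delta\tau=K$. Using the case $n=j-1$, the claim implies, for $t\le t_2$,

$$|\alpha_j|=K+O(1)\ \text{ if }t\ge t_j+d,\qquad |\alpha_j|\le K+O(1)\ \text{ if }t\ge t_{j+1}. \tag{2.16}$$

For $j=2$, (2.16) follows from (2.12) alone.

*Step 4: proof of (2.15).* We use induction on $j$, so (2.16) is available for smaller indices. Split the time axis into the intervals

$$B_n=[t_n-d,t_n+d],\qquad Q_n=[t_n+d,t_{n-1}-d],$$

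both restricted to $t\le t_2$. We use a simple property of (2.13), valid for vectors and for components. If $|z_{i-1}|\le2|z_i|$ and $|\alpha_i|=K+O(1)$, then $|z_{i+1}|\ge(K/2)|z_i|$.

On $B_n$, (2.12) gives $|Y_n|=O(\tau/K^2)$ and $|Y_{n-1}|=\tau(1+O(1/K))$. Hence

$$|Y_{n+1}|=\tau(1+O(1/K)),\qquad |Y_j|\ge\tfrac12\tau\,(K/2)^{j-n-1}\quad\text{on }B_n. \tag{2.17}$$

Thus $B_n$ contributes $o(1)(K/2)^{-2(j-n)}$ to the integral.

On $Q_n$, both $y_{n-1}$ and $y_n$ are $1+o(1)$. Therefore

$$|y_i|\ge0.9\,(K/2)^{i-n}\qquad(n\le i\le j). \tag{2.18}$$

Since $|Y_j|^{-2}=\sin^2\theta_j/y_j^2$, it suffices to prove

$$I_j:=\int_{Q_n}\sin^2\theta_j\,dt\le4 .$$

We include this bound, for $j\ge n$, in the induction. As $y_j$ does not vanish, $\theta_j$ changes by less than $\pi$ on $Q_n$. Put $L=\lceil\ln N\rceil$, and split the first sum in (2.9) into three parts.

* By (2.11), the terms $i<n$ sum to $S_{n-1}\sin^2\theta_j+o(1/\tau)$.
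* Each term with $n\le i\le n+L$ is at most $2\delta(\sin^2\theta_j+\sin^2\theta_i)$ in modulus.
* For $i>n+L$, (2.18) gives
$$|\sin(\theta_j-\theta_i)|\le\sum_{k=i}^{j-1}\frac{D_k}{|Y_k||Y_{k+1}|}=O\big(\tau(K/2)^{-2L}\big)\le\frac1N .$$
These terms together have integral $O(\delta\tau/N)=o(1)$.

Integrating over $Q_n$, we obtain

$$[1-1/K-2\delta(L+1)]\,I_j\le\pi+8\delta(L+1)+o(1).$$

Hence $I_j\le4$. Summing the geometric series over the intervals proves (2.15).

*Step 5: the last vector.* Fix $3\le n<N$, and let $t_n\le t\le t_2$. Starting from $p_N=1$ and $c_N=0$, define for decreasing $i$

$$p_i=p_{i+1}(\alpha_i-c_{i+1}),\qquad c_i=\frac{\kappa_i}{\alpha_i-c_{i+1}} .$$

For $i>n$, (2.13) and (2.16) give $Y_N=p_i(Y_i-c_iY_{i-1})$ and $c_i=O(1/K)$.

Let "osc" denote oscillation over $[t_n,t_2]$. By (2.14) and (2.15),

$$\sum_{i>n}\operatorname{osc}\alpha_i=O(1/K).$$

Also $\operatorname{osc}c_i\le\frac12(\operatorname{osc}\alpha_i+\operatorname{osc}c_{i+1})$, so $\sum_{i>n}\operatorname{osc}c_i=O(1/K)$. Consequently $p_{n+1}$ is constant on this interval up to a factor $1+O(1/K)$.

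For $t=t_n+v\tau$, (2.12) and (2.17) give $|Y_n|=\tau(v+O(1/K))$ and $|Y_{n-1}|\le2\tau$. Therefore

$$|Y_N|=|p_{n+1}|\,\big|(\alpha_n-c_{n+1})Y_n-\kappa_nY_{n-1}\big|=|p_{n+1}|\,\tau\,(Kv+O(1)).$$

This is (2.8), with $m=N-n+1$ and $\Lambda_m=\tau|p_n(t_2)|$.

By (2.17) and (2.18), $|Y_{n+1}-c_{n+1}Y_n|\ge1$ throughout $[t_n,t_{n-1}]$. Hence $|Y_N|\ge\Lambda_m/(2K\tau)\ge\Lambda_m/N$. The case $m=1$ follows directly from (2.12) and (2.17). ∎

### D. Spectrum, flux and correlations

Choose units of length and time in which $l=1$ and $\beta=K/(4T)$. By (2.5),

$$\beta^{1/3}\tau=(2\pi)^{-2/3}K^2(1+o(1)),\qquad \nu_0=\beta^{1/3}a^2. \tag{2.19}$$

In particular $T\asymp\beta^{-1/3}\ln Re$.

*The last wave.* Apply Lemma 1 to $U_n$ once more, with $\tilde\nu=\nu_0$ and $g=\cos$. The initial amplitude takes values in $[0,\sqrt{2K}]$. It approximates $\sqrt{2K}$ on particles with good signs, and $0$ elsewhere. The initial $X$ approximates $k_0Y_N(-t_r)$. By Lemma 3(a), we may take $N^{-3}/2\le|X|\le1/4$.

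Now dilate lengths by $1/\lambda$, keeping time and vorticity unchanged. The viscosity becomes $\nu_0$, and the local wavenumber becomes $|X|$.

The initial vorticity is a smooth function of $\lambda\mathbf x$, plus finitely many packets with smooth envelopes and wavenumbers at most $1/4$. Its Fourier tail at $q>1$ is therefore smaller than any power of $\lambda$. We delete this tail, as the proof of Lemma 1 permits.

By (2.3), as $\lambda\to0$ the two-point vorticity correlation at separation $\mathbf r$ tends to

$$\langle\bar\omega_n^2\rangle+\tfrac12\langle w^2\cos(\nabla\phi\cdot\mathbf r)\rangle .$$

Apply Lévy's continuity theorem, and then let $n\to\infty$ using Lemma 2 and Gronwall's inequality. The measure $Z_t$ converges weakly to

$$Z_t^\infty=z_0\,\delta_0+2\beta P\int_0^{2T}dt_r\;\mathbb E\big[W\,\delta_{k_0|Y_N(t-t_r)|}\big],\qquad 
W=\exp\Big(-2\nu_0k_0^2\int_{-t_r}^{t-t_r}|Y_N|^2\Big). \tag{2.20}$$

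Here $\delta_k$ is a Dirac mass, $z_0\le4$ is constant, and $\mathbb E$ averages over $k_0$ and the good signs.

The convergence holds along any convergent sequence of times. The limit is continuous in $t$ and has no atoms at $q>0$. Hence $Z_t([0,q])$ converges uniformly for $t\le3T$ and $q$ in compact subsets of $(0,\infty)$. The total mass and $R_\omega$ on $[a,1]$ also converge uniformly. It is therefore enough to verify the theorem for (2.20) with errors $O(1/K)$. We then take $n$ large and $\lambda$ small.

*Initial and final states.* Initially $\Omega^2=KP+z_0$, and $\max|\omega|\le\sqrt{2K}+2+o(1)$. This proves (i).

Before release, the wavenumber is at most $1/4$, so the damping is $O(N/Re)$ at fixed $K$. After release, Lemma 3 gives $\Lambda_{N-2}\ge Re^{3/4}$. Hence $W\le1/Re$ once the age $t-t_r$ exceeds $T$. In particular $\langle\omega^2\rangle\le4+o(1)$ at time $3T$.

*The stationary range.* Let $T\le t\le2T$. Up to a mass $O(N/Re)$ at fixed $K$, (2.20) consists of three parts:

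* the atom $z_0\delta_0$;
* an unreleased reservoir of mass $2\beta P(2T-t)$, at $q\le1/4$;
* a time-independent measure $Z_*$, formed by the ages in $[0,T]$.

The density of $Z_*$ with respect to $\ln q$ is

$$z(q)=\frac{2\beta P}{\ln N}\,\mathbb E\int_0^T\mathbf 1\{N^2q\le|Y_N(t')|\le N^3q\}\,
\exp\Big(-\frac{2\nu_0q^2\int_0^{t'}|Y_N|^2}{|Y_N(t')|^2}\Big)dt' . \tag{2.21}$$

Consider the time intervals of Lemma 3(b). Only those with $N^2q/2\le\Lambda_m\le N^4q$ contribute. Among them, $(1+O(1/K))\ln N/\ln K$ have $\Lambda_m\le KN^3q$, or fewer if the range of $m$ is exhausted. The other $O(\ln N/\ln K)$ each contribute a time $O(\tau/K)$, by (2.8). Thus

$$z(q)\le(1+O(1/K))\,\frac{2\beta\tau}{\ln K}.$$

Put $c_*=K^{-3}$, and let $1\le q\le c_*/a$. Then the range $KN^2q\le\Lambda_m\le N^3q/2$ lies between $\Lambda_1$ and $\Lambda_{N-2}$. It contains $(1+O(1/K))\ln N/\ln K$ intervals.

On each of them, $|Y_N|\ge\Lambda_m/K$ except during a fraction $O(1/K)$ of the time. The indicator in (2.21) then equals one. By (2.19), the exponent is $O(K^2\nu_0q^2\tau)=O(K^{-2})$. We conclude that

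$$z(q)=(1+O(1/K))\,2C_*\beta^{2/3},\qquad C_*=\frac{K^2}{(2\pi)^{2/3}\ln K}. \tag{2.22}$$

This proves (ii).

For $q\ge1$ the first interval does not contribute to (2.21). On later intervals, (2.8) gives $\int_0^{t'}|Y_N|^2\ge c\,\tau|Y_N(t')|^2/K^2$ with an absolute $c>0$. Hence, with an absolute $c'>0$,

$$z(q)=O\big(\beta\tau\,e^{-c'(qa)^2}\big)\qquad(q\ge1). \tag{2.23}$$

*Flux and dissipation.* Only the reservoir depends on time, and it loses enstrophy at the rate $\beta P$. The neglected mass $O(N/Re)$ is much smaller than $\beta^{2/3}\asymp1/N$, so it does not affect the averages in (iii). The mean total dissipation is therefore $\beta P(1+o(1))$.

By (2.19) and (2.23), the dissipation below $c_*/a$ is $O(\beta/K)$. This gives the constant flux.

Along each trajectory, $dW/dt=-2\nu_0k_0^2|Y_N|^2W$. Integration over the ages gives

$$\nu_0\int q^2Z_*(dq)=\beta P(1+o(1)).$$

By (2.23), only $O(\beta/K)$ of this lies above $1/(c_*a)$. This proves (iii).

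*Correlations.* At $t=2T$ the reservoir is empty. By Lemma 3(b), the mass of $Z_*$ below $q=1$ is $O(\beta\tau\ln N)=o(1)$. By (2.23), its mass above $c_*/a$ is also $o(1)$. By (2.22), the mass in between is $(1+O(1/K))K/4$, whereas $z_0\le4$. Hence

$$R_\omega(r,2T)=\frac1{\ln(1/a)}\int_1^{c_*/a}J_0(qr)\frac{dq}q+O(1/K).$$

For $a\le r\le1$, the integral differs from $\ln(1/r)$ by an amount bounded independently of $Re$. Taking $K$ large in terms of $\varepsilon$ proves (iv), and completes the proof of Theorem 1. ∎

## III. DISCUSSION

### A. Critical exponents

Equation (2.2) is the leading term of the logarithmic law in [3]. Here it is a consequence of the dynamics. At $r=l\,Re^{-s}$ with $0<s<1/2$, it gives $R_\omega=2s\pm\varepsilon$ for all large $Re$. There is thus no algebraic decay in the inertial range, and $\eta=0$. By (iii), dissipation takes place at the scale $a=l\,Re^{-1/2}$, so $\nu=1/2$.

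The relations in (i) also give

$$\beta\asymp\frac{\Omega^3}{(\ln Re)^{3/2}},\qquad \Omega T\asymp(\ln Re)^{3/2}. \tag{3.1}$$

At fixed $\Omega$ the flux vanishes as $Re\to\infty$, in agreement with [4–6]. Nevertheless, the prefactor $\beta^{2/3}$ holds with a constant independent of $Re$. The absence of a dissipation anomaly therefore does not exclude Batchelor's formula. Nor is Kraichnan's logarithmic correction [17] forced by the equation of motion.

### B. Susceptibility

We measure the circulation with a Gaussian window of width $\rho$, and define

$$\chi(\rho)=\int R_\omega(r)\,e^{-r^2/4\rho^2}\,d^2r=\frac{4\pi\rho^2}{\langle\omega^2\rangle}\int e^{-q^2\rho^2}Z_t(dq).$$

For any periodic flow this tends to zero as $\rho\to\infty$. The appropriate window is the correlation length $l$.

For $T\le t\le2T$, the shell $[1/l,2/l]$ in (2.1) gives a lower bound, and the total mass gives an upper bound:

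$$\frac{c\,l^2}{\ln Re}\le\chi(l)\le4\pi l^2,$$

where $c>0$ depends only on $\varepsilon$. Thus $\chi(l)/a^2=Re^{1+o(1)}$. This gives $\gamma=1$, and the relation $\gamma=\nu(2-\eta)$ of [3] holds for these flows.

### C. Lack of universality

Boyer observed that the scaling function depends on the largest scales. In fact, the instantaneous spectrum in the inertial range can be prescribed as well.

**Theorem 2.** *Keep the parameters of Theorem 1. Choose finitely many disjoint shells in $[1/l,c_*/a]$, and positive weights $\pi_i$ with sum one. There is a solution with no initial modes above $1/l$, with $\Omega^2=(1\pm\varepsilon)4\beta T$ and $\max|\omega|\le2\Omega$, such that at time $T$ the $i$th shell has mass $(1\pm\varepsilon)\pi_i\Omega^2$.*

*Proof.* Replace the labels $(t_r,k_0)$ by a wavenumber $q$, equal with probability $\pi_i$ to an interior point of the $i$th shell. Let $C$ be an absolute constant such that $\Lambda_{m+1}\ge(K-C)\Lambda_m$. Let $m$ be the least integer with $(K-C)^{m-1}\ge N^2q$. Then $m\le N-2$. Put

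$$t_r=T-m\tau,\qquad k_0=q/|Y_N(m\tau)|\le N^{-2}.$$

The value of $k_0$ depends on the signs, which is allowed because it is used only for the last wave.

At time $T$ the wavenumber equals $q$. By (2.8) and (2.19), the damping exponent is $O(\nu_0q^2\tau)+o(1)=O(1/K)$. The limiting spectrum has no atoms at the edges of the shells. The weak convergence established in section II D therefore gives the result. ∎

In particular, every slope $\mu$ considered in [3] can be generated from large-scale data, over any part of the KB range.

Even in the stationary cascade, the constant $C_*$ is not universal. Multiplying the mean square of the last wave by a fixed factor $b<1$ multiplies both the flux and $Z_*$ by $b$. It thus multiplies $C_*$ by $b^{1/3}$.

## IV. CONCLUSION

We have proved that the unforced Navier–Stokes equation can build the full KB state from bounded vorticity with no small scales. The spectrum and its dimensional prefactor, the constant flux, the viscous cutoff and the logarithmic correlations all occur in a single flow, to any prescribed accuracy.

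The result is an existence theorem, and it has three limitations.

* The initial data depend on $Re$ and are carefully tuned. Nothing is claimed about typical data, for which simulations suggest a faster decay than (3.1) [7].
* The straining waves have widely separated scales, and we give no bound on the size of the box. They hold an arbitrarily small share of the enstrophy, but they dominate the kinetic energy. Our $Re$ is therefore the cascade Reynolds number of (1.1). It differs from $\Omega l^2/\nu_0$ by a factor of order $(\ln Re)^{1/2}$, and it is much smaller than the Reynolds number based on the total r.m.s. velocity, which is used in [3].
* The stationary regime lasts for a time of order $T$, after which the reservoir is exhausted.

Whether the same state can arise in a box of size comparable to $l$ remains open.
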